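\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Dir}{Dir}

\begin{document}
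\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\centerline{ON THE SIZE OF PROJECTIONS OF LIPSCHITZ AND D.C. SURFACES}
\centerline{IN A BANACH SPACE}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.}\ We prove that the projection of a Lipschitz surface of codimension $n$ along a space of dimension $d<n$ belongs to the Preiss--Zaj\'\i\v cek class $\tA$. This improves a theorem of L.~Zaj\'\i\v cek on multiplicity points of monotone operators. We also answer his question on such projections: they are always $\Gamma$-null, but they need not be $\sigma$-porous, even for d.c.\ surfaces. In $C[0,1]$, a projected set of singular points of a convex function can carry a measure with respect to which every Lipschitz function is G\^ateaux differentiable almost everywhere.

\bigskip

{\it Keywords}:\ Lipschitz surface, d.c.\ surface, monotone operator, singular points of convex functions, G\^ateaux differentiability, $\sigma$-porous sets, $\Gamma$-null sets.

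\bigskip

{\it MSC 2020}:\ 46G05, 47H05, 46T05, 28A05

\bigskip

\section{Introduction}

Suppose that $T$ is a monotone operator on a separable infinite dimensional Banach space $X$. The set $B_n(T)$ of points $x$ for which the convex hull of $T(x)$ has dimension at least $n$ belongs to the $\sigma$-ideal $\LL^n(X)$ generated by Lipschitz surfaces of codimension $n$ \cite{Za78}. If $T$ is the subdifferential of a continuous convex function, it belongs to the smaller $\sigma$-ideal $\DC^n(X)$ generated by d.c.\ surfaces \cite{Za79}. We ask how small the images of these sets are under a continuous linear surjection $P:X\to Y$ whose kernel has dimension $d<n$.

D.~Preiss \cite{Pr} proved that $P(B_n(T))$ is of the first category when $T$ is a subdifferential, and M.~Heisler \cite{He} extended this to $P(A)$ for all $A\in\LL^n(X)$. L.~Zaj\'\i\v cek \cite{Za08} introduced a strictly increasing scale $\CC_1^*\subset\CC_2^*\subset\dots$ of classes of Aronszajn null sets and showed that $P(A)$ is contained in a set from $\CC^*_n$. Since $\LL^n(X)\subset\LL^{d+1}(X)$, his theorem gives in fact the class $\CC^*_{d+1}$. He asked \cite[Remark 4.7(iv)]{Za08} whether $P(A)$ must be $\sigma$-porous or $\Gamma$-null, for $A\in\LL^n(X)$ or for $A\in\DC^n(X)$.

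In Section 3 we show that, for all $d<n$, the set $P(A)$ is contained in a set from the first class $\CC_1^*$ of the scale, and even from its subclass $\tA$, which appears in the Rademacher theorem of Preiss and Zaj\'\i\v cek \cite{PZ} (Theorems \ref{surf} and \ref{mon}). In particular, $P(A)$ is $\Gamma$-null. The result is quantitative. For $\alpha>d/n$, the projection of a surface splits into at most $n$ pieces, each of which has $\alpha$-dimensional Hausdorff measure zero on all curves running in a certain cone of directions. The number $d/n$ cannot be lowered (Proposition \ref{sharp}).

Decompositions into sets which are null on cones of curves are basic in the work of G.~Alberti, M.~Cs\"ornyei and D.~Preiss \cite{ACP} on null sets in Euclidean spaces; see also the recent covering theorem of A.~G\'asp\'ar \cite{Ga}. In our problem the finite dimensional sections move with an infinite dimensional parameter, and the curves pass from one section to another. We handle this by a multiplicative form of the chain rule for entropy, in the spirit of the local entropy averages of \cite{HS}.

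It is natural to hope for more, namely that $P(A)$ is $\sigma$-porous, or that it is covered by the non-differentiability sets of countably many Lipschitz mappings. In Section 5 we disprove both statements, for singular sets of convex functions and all $1\le d<n$. The first fails in every $Y$ (Theorem \ref{por}). The closest earlier result is M.~Zelen\'y's absolutely continuous function with non-$\sigma$-porous graph \cite{Ze}. The second fails whenever $Y$ contains a copy of $C[0,1]$ (Theorem \ref{dif}). So, in these spaces, $\tA$ contains compact sets which do not belong to the $\sigma$-ideal generated by non-differentiability sets. We know of no earlier example of this kind. The measures needed for both theorems are constructed in Section 4.

\section{Preliminaries}

All Banach spaces are real, $B(x,r)$ is a closed ball, $\R^m$ carries the maximum norm, and $\HH^\alpha$ is the Hausdorff measure. A sequence is {\it complete} if its linear span is dense. We write RNP for the Radon--Nikod\'ym property. A Lipschitz mapping from $\R^m$ to a space with RNP is differentiable almost everywhere, and a space with RNP contains no copy of $c_0$ (see \cite{BL}).

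A {\it Lipschitz surface of codimension $n$} in $X$ is a set $\{e+\vf(e): e\in E\}$, where $X=E\oplus F$ is a topological sum, $\dim F=n$ and $\vf:E\to F$ is Lipschitz. For a {\it d.c.\ surface} we require instead that the coordinates of $\vf$ be differences of continuous convex functions. If $X$ is separable, then $\DC^n(X)\subset\LL^n(X)$ \cite[Remark 3.3]{Za08}.

\begin{definition}
Let $Y$ be a separable Banach space, $0\ne v\in Y$ and $\ep>0$.
\begin{enumerate}
\item A {\it $(v,\ep)$-curve} is a mapping $\gamma:\R\to Y$ such that $t\mapsto\gamma(t)-tv$ is $\ep$-Lipschitz. The class $\tA(v,\ep)$ consists of the Borel sets $N\subset Y$ such that $\gamma^{-1}(N)$ is Lebesgue null for every $(v,\ep)$-curve $\gamma$.
\item A set belongs to $\tA$ if, for every complete sequence $(v_i)$ of non-zero vectors, it is of the form $\bigcup_{i,j}N_{ij}$ with $N_{ij}\in\tA(v_i,\ep_{ij})$ for some $\ep_{ij}>0$.
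\item A set belongs to $\CC_j^*$ if it is a countable union of Borel sets $N_i$, where $N_i$ is Lebesgue null on all translates of all members of a non-empty open family of $j$-dimensional subspaces. (Subspaces carry the gap topology.)
\item $\NN(Y)$ is the $\sigma$-ideal generated by the sets of G\^ateaux non-differentiability of Lipschitz mappings from $Y$ to spaces with RNP. (It is denoted by $\LL$ in \cite{KM}.)
\end{enumerate}
\end{definition}

The class $\tA$ is stable under countable unions and Borel subsets. The line $t\mapsto y+tw$ is a $(v,\ep)$-curve if $\|w-v\|\le\ep$, and so $\tA\subset\CC_1^*$. Every set from $\NN(Y)$ is contained in a set from $\tA$ \cite{PZ}. Every set from $\tA$ is $\Gamma$-null in the sense of \cite{LP}; this is proved in \cite{Za07}, and it is all we need to know about $\Gamma$-null sets.

A set $M$ is {\it porous at $y$} unless $\dist(z,M)=o(\|z-y\|)$ as $z\to y$. It is {\it porous} if it is porous at each of its points, and {\it $\sigma$-porous} if it is a countable union of porous sets. This is upper porosity, so a set which is not $\sigma$-porous is not $\sigma$-lower porous either.

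We call a non-zero Radon measure $\lambda$ on $\R^m$ {\it doubling} if there is $C$ such that $\lambda(B(x,2r))\le C\lambda(B(x,r))$ for all $x\in\R^m$ and $0<r\le1$. Finite products of doubling measures are doubling. The following fact is well known.

\begin{lemma}\label{dens}
If $\lambda$ is doubling and $M\subset\R^m$, then the points of $M$ at which $M$ is porous form a $\lambda$-null set.
\end{lemma}
\begin{proof}
We may replace $M$ by its closure. By the doubling condition, a point at which $M$ is porous is not a $\lambda$-density point of $M$. Now apply the density theorem.
\end{proof}

By $f'(y;v)$ we denote the two-sided directional derivative. If $\mu$ is a finite Borel measure on a separable Banach space $Y$, let $\Dir(\mu)$ be the set of all $v\in Y$ such that, for every Lipschitz mapping $f$ from $Y$ to a space with RNP, $f'(y;v)$ exists for $\mu$-a.e.\ $y$. The next lemma is a variant of the directional porosity argument of \cite{PZ}.

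\begin{lemma}\label{dir}
$\Dir(\mu)$ is a closed linear subspace of $Y$. If $\Dir(\mu)=Y$, then every set from $\NN(Y)$ is $\mu$-null.
\end{lemma}
\begin{proof}
Let $f:Y\to Z$ be Lipschitz, where $Z$ has RNP. We may suppose that $Z$ is separable. For fixed $y$, the difference quotients are equi-Lipschitz functions of the direction. So $\Dir(\mu)$ is closed, and it is clearly stable under scalar multiples.

Let $u,v\in\Dir(\mu)$. For $c\in Z$ and $\eta,\delta>0$ consider the closed set
$$E=\{y:\ \|f(y+tu)-f(y)-tc\|\le\eta|t|\ \text{ whenever } |t|\le\delta\}.$$
At $\mu$-a.e.\ $y\in E$ the function $\dist(\cdot,E)$ has a derivative in the direction $v$, which must be zero. For such $y$ we have $\dist(y+tv,E)=o(|t|)$, and therefore
$$\|f(y+tv+tu)-f(y+tv)-tc\|\le\eta|t|+o(|t|).$$
Letting $c,\eta,\delta$ run through countable dense sets, we get $f'(y;u+v)=f'(y;u)+f'(y;v)$ for $\mu$-a.e.\ $y$. Thus $u+v\in\Dir(\mu)$.

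If $\Dir(\mu)=Y$, then for $\mu$-a.e.\ $y$ the mapping $f'(y;\cdot)$ is defined and additive on a fixed countable dense rational subspace of $Y$. Since $f$ is Lipschitz, it is G\^ateaux differentiable at such $y$.
\end{proof}

For a separable Banach space $H$ we fix a bounded complete sequence $(e_i)$ and put $H_0=\spn\{e_1,e_2,\dots\}$. Let $\mu_H$ be the law of $\sum 2^{-i}g_ie_i$, where the $g_i$ are independent standard Gaussian variables. Translates of $\mu_H$ by vectors from $H_0$ are equivalent to $\mu_H$. By the Fubini theorem $e_i\in\Dir(\mu_H)$, and so $\Dir(\mu_H)=H$.

\section{Projections of Lipschitz surfaces and cones of curves}

In this section and in Section 5, $X$ is a separable infinite dimensional Banach space, $P$ is a continuous linear mapping of $X$ onto a Banach space $Y$, and
$$d:=\dim\ker P<n.$$

\begin{definition}
Let $S\subset X$ be a Lipschitz surface of codimension $n$. A finite dimensional space $U\subset Y$ is {\it admissible} for $S$ if $q:=\dim U+d-n\ge0$ and there are a topological complement $H$ of $U$ and a Lipschitz mapping $\psi:H\times\R^q\to U$ such that
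$$P(S)\subset\{h+\psi(h,k):\ h\in H,\ k\in\R^q\}.$$
\end{definition}

The following lemma uses a simple form of the perturbation idea of \cite[Proposition 3.7]{Za08}.

\begin{lemma}\label{adm}
Let $S\subset X$ be a Lipschitz surface of codimension $n$.
\begin{enumerate}
\item There is an admissible space of dimension at most $n$.
\item If $(v_i)$ is complete in $Y$, then $\spn\{v_1,\dots,v_l\}$ is admissible for some $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be given by $\vf:E\to F$, and put $g(e+f)=f-\vf(e)$ for $e\in E$, $f\in F$. Then $g:X\to F$ is $L$-Lipschitz for some $L\ge1$, $S=g^{-1}(0)$, and $g(x+f)=g(x)+f$. Let $R:F\to X$ be any linear mapping with $\|Rf-f\|\le\|f\|/(2L)$. Then $F':=R(F)$ is $n$-dimensional and $\|g(x+Rf)-g(x)\|\ge\|f\|/2$.

We claim that every finite dimensional $U\supset P(F')$ is admissible. Write $P^{-1}(U)=G\oplus F'$ and $X=H'\oplus G\oplus F'$ with $H'$ closed. Then $\dim G=\dim U+d-n$, and $P$ maps $H'$ isomorphically onto a topological complement $H$ of $U$. If $x$ and $x+e+Rf$ lie in $S$, where $e\in H'\oplus G$ and $f\in F$, then $\|f\|/2\le L\|e\|$. So $S$ is the graph of a Lipschitz mapping from a subset of $H'\oplus G$ to $F'$. Extend it coordinatewise to a Lipschitz mapping $\vf':H'\oplus G\to F'$. Then
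$$\psi(h,k)=P\bigl(k+\vf'((P|_{H'})^{-1}h+k)\bigr),\qquad h\in H,\ k\in G,$$
proves the claim.

For (i), take $Rf=f$ and $U=P(F)$. For (ii), note that $P^{-1}(\spn\{v_1,v_2,\dots\})$ is dense in $X$, since $P$ is open. So $R$ can be chosen with values in this subspace.
\end{proof}

\begin{proposition}\label{key}
Let $Y=H\oplus U$, let $v_1,\dots,v_m$ be a basis of $U$, and let $\psi:H\times\R^q\to U$ be Lipschitz, where $0\le q<m$. Let $\alpha>q/m$. Then there are $\ep>0$ and Borel sets $N_1,\dots,N_m$ which cover
$$N:=\{h+\psi(h,k):\ h\in H,\ k\in\R^q\}$$
and satisfy $\HH^\alpha(\gamma^{-1}(N_i))=0$ for every $i$ and every $(v_i,\ep)$-curve $\gamma$.
\end{proposition}
\begin{proof}
For $y=h+u$ and $k\in\R^q$, let $g(y,k)\in\R^m$ be the vector of coordinates of $u-\psi(h,k)$ in the given basis. Choose $L>0$ such that $g$ is $L$-Lipschitz in each variable. Put $C=4^{m+1}+1$, fix $q/m<\beta<\alpha$, and choose an integer $b\ge2^m$ with $b^{\alpha-\beta}>C$. Set $\ep=1/(Lb)$ and $r_j=b^{-j}$. We have $g(y+tv_i,k)=g(y,k)+te_i$, where $(e_i)$ is the canonical basis of $\R^m$. So every $(v_i,\ep)$-curve $\gamma$ satisfies
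\begin{equation}\label{curve}
\|g(\gamma(t),k)-g(\gamma(s),k)-(t-s)e_i\|\le|t-s|/b .
\end{equation}

We pass from the cube $[-r_j,r_j]^m$ to the next cube in $m$ steps. For $j\ge0$ and $0\le i\le m$ let
$$Q_{j,i}=\{z\in\R^m:\ |z_l|\le2^{m-i}r_{j+1}\text{ for }l\le i,\ \ |z_l|\le2^{-i}r_j\text{ for }l>i\}.$$
Then $[-r_j,r_j]^m=Q_{j,0}\supset Q_{j,1}\supset\dots\supset Q_{j,m}=Q_{j+1,0}$. Let $\nu$ be the standard Gaussian measure on $\R^q$ (the unit mass if $q=0$). Define Borel functions on $Y$ by $M_{j,i}(y)=\nu\{k: g(y,k)\in Q_{j,i}\}$ and, for $1\le i\le m$,
$$\rho_{j,i}=\frac{M_{j,i}}{M_{j,i-1}}\quad(\text{with }0/0=0),\qquad \Pi_{J,i}=\prod_{j=0}^{J-1}\rho_{j,i}.$$
Put
$$N_i=\{y\in Y:\ \Pi_{J,i}(y)\ge r_J^\beta\ \text{ for infinitely many }J\}.$$
If $y\in N$, then the Lipschitz mapping $g(y,\cdot)$ has a zero. Hence there is $c(y)>0$ such that $M_{J,0}(y)\ge c(y)r_J^q$ for all $J$. So, for large $J$,
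$$\prod_{i=1}^m\Pi_{J,i}(y)=\frac{M_{J,0}(y)}{M_{0,0}(y)}\ge c(y)r_J^q\ge r_J^{m\beta}.$$
Consequently $N\subset N_1\cup\dots\cup N_m$.

Now fix $i$ and a $(v_i,\ep)$-curve $\gamma$. Put $\ell_j=2^{-m-1}r_j$, and let $\mathcal D_j$ consist of the intervals $[a\ell_j,(a+1)\ell_j)$, $a\in\Z$. Each $I\in\mathcal D_j$ is the union of consecutive intervals $I_1,\dots,I_b\in\mathcal D_{j+1}$. We will prove that
\begin{equation}\label{step}
\sum_{a=1}^b\ \sup_{t\in I_a}\rho_{j,i}(\gamma(t))\le C.
\end{equation}
Choose any $t_a\in I_a$, and put $E_a=\{k: g(\gamma(t_a),k)\in Q_{j,i}\}$ and $E=\bigcup_aE_a$. If $k\in E_a\cap E_{a'}$, then the $i$-th coordinate in \eqref{curve} gives $|t_a-t_{a'}|/2\le2^mr_{j+1}$, that is, $|t_a-t_{a'}|\le4^{m+1}\ell_{j+1}$. So each $k$ lies in at most $C$ of the sets $E_a$, and
\begin{equation}\label{num}
\sum_{a=1}^bM_{j,i}(\gamma(t_a))\le C\nu(E).
\end{equation}

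On the other hand, let $k\in E_a$ and $t\in I$. For $l\ne i$, the $l$-th coordinates of $g(\gamma(t),k)$ and $g(\gamma(t_a),k)$ differ by at most $\ell_j/b\le r_{j+1}$. This does not exceed the $l$-th half-side of $Q_{j,i}$, and the $l$-th half-side of $Q_{j,i-1}$ is twice as long. The $i$-th coordinate of $g(\gamma(t),k)$ has absolute value at most
$$2^{m-i}r_{j+1}+2\ell_j\le2^{1-i}r_j.$$
Thus $g(\gamma(t),k)\in Q_{j,i-1}$. It follows that $M_{j,i-1}(\gamma(t))\ge\nu(E)$ for all $t\in I$. Together with \eqref{num}, this proves \eqref{step}.

Fix $I^0\in\mathcal D_0$. By \eqref{step} and induction on $J$,
$$\sum_{I\in\mathcal D_J,\ I\subset I^0}\ \sup_{t\in I}\Pi_{J,i}(\gamma(t))\le C^J.$$
So the set $\{t\in I^0:\Pi_{J,i}(\gamma(t))\ge r_J^\beta\}$ is covered by at most $C^Jr_J^{-\beta}$ intervals of length less than $r_J$. Since $\sum_JC^Jr_J^{\alpha-\beta}<\infty$, the upper limit of these sets is $\HH^\alpha$-null. This upper limit is $I^0\cap\gamma^{-1}(N_i)$.
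\end{proof}

\begin{theorem}\label{surf}
Let $S\subset X$ be a Lipschitz surface of codimension $n$.
\begin{enumerate}
\item There are linearly independent $v_1,\dots,v_m\in Y$, $m\le n$, with the following property. For each $\alpha>d/n$ there are $\ep>0$ and Borel sets $N_1,\dots,N_m$ with union $P(S)$ such that $\HH^\alpha(\gamma^{-1}(N_i))=0$ for every $(v_i,\ep)$-curve $\gamma$.
\item For every complete sequence $(v_i)$ of non-zero vectors in $Y$ there are $l\in\N$, $\ep>0$ and $N_i\in\tA(v_i,\ep)$ such that $P(S)=N_1\cup\dots\cup N_l$. In particular, $P(S)\in\tA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\ker P$ is finite dimensional, $P$ maps bounded closed sets to closed sets. So $P(S)$ is an $F_\sigma$ set, and it suffices to find Borel covers with the stated properties.

For (i), take the space $U$ from Lemma \ref{adm}(i). Its dimension $m$ satisfies $1\le n-d\le m\le n$, so $q/m=1-(n-d)/m\le d/n$. Apply Proposition \ref{key} to any basis of $U$. For (ii), take $U$ from Lemma \ref{adm}(ii), select its basis from $v_1,\dots,v_l$, and apply Proposition \ref{key} with $\alpha=1$. This is possible because $q=m+d-n<m$.
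\end{proof}

The number $d/n$ cannot be lowered, even if we allow countably many pieces and test them on straight lines only.

\begin{proposition}\label{sharp}
Let $d\ge1$. There is a Lipschitz surface $S\subset X$ of codimension $n$ such that every countable Borel cover of $P(S)$ has a member $N$ with the following property. For a dense set of $v\in Y$, some line in the direction $v$ meets $N$ in a set of Hausdorff dimension at least $d/n$.
\end{proposition}
\begin{proof}
We may suppose that $Y=H\times\R^n$, $X=Y\times\R^d$, and $P$ is the natural projection. Put $r_0=1$ and $r_j=2^{-nj-2}r_{j-1}$. For $j\ge1$ choose a bijection $\pi_j$ of $\{0,\dots,2^{nj}-1\}^d$ onto $\Lambda_j:=\{0,\dots,2^{dj}-1\}^n$. Consider the mapping
$$\sum_{j\ge1} r_jx_j\ \longmapsto\ \sum_{j\ge1} r_{j+1}\pi_j(x_j).$$
If two sequences of digits first differ at the $j$-th place, then the left sums differ by at least $r_j/2$ and the right sums by at most $r_j/2$. So the mapping has a Lipschitz extension $\psi:\R^d\to\R^n$. Put $S=\{(h,\psi(k),k): h\in H,\ k\in\R^d\}$.

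Let $\sigma$ be the law of $\sum r_{j+1}z_j$, where the $z_j$ are independent and uniform on $\Lambda_j$. Let $\tilde\sigma$ be a convex combination, with positive weights, of all translates of $\sigma$ by rational vectors, and put $\mu=\mu_H\otimes\tilde\sigma$. Then $\mu(P(S))>0$, so the given cover has a member $N$ with $\mu(N)>0$.

Let $\tau$ be the law of $t=\sum r_{j+1}t_j$, where the $t_j$ are independent and uniform on $\Z\cap[0,2^{dj}/j^2]$. An interval shorter than $r_{J+1}/2$ determines $t_1,\dots,t_J$, so its $\tau$-measure is at most $\prod_{j\le J}j^22^{-dj}=2^{-dJ^2/2+o(J^2)}$. Since $r_{J+2}=2^{-nJ^2/2+o(J^2)}$, for each $0<\alpha<d/n$ there is $C_\alpha$ such that $\tau(I)\le C_\alpha|I|^\alpha$ for all intervals $I$. Thus sets of positive $\tau$-measure have dimension at least $d/n$.

Fix $v=(h,z)\in H_0\times\Z^n$ and a number $t$ of the above form. The probability that $z_j-t_jz\notin\Lambda_j$ is at most $n\|z\|/j^2$. So almost surely there is $J$ such that $z_j-t_jz\in\Lambda_j$ for all $j>J$. Restricted to this event, with $J$ and $z_1,\dots,z_J$ fixed, the law of $\sum r_{j+1}z_j-tz$ is dominated by a rational translate of $\sigma$. Hence the translate of $\mu$ by $-tv$ is absolutely continuous with respect to $\mu$, which gives $\mu(N-tv)>0$. By the Fubini theorem there is $y$ with $\tau\{t:y+tv\in N\}>0$. It remains to note that the multiples of such vectors $v$ are dense in $Y$.
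\end{proof}

We now obtain the announced improvement of \cite[Theorem 4.9]{Za08}.

\begin{theorem}\label{mon}
Let $A\in\LL^n(X)$; for example, let $A=B_n(T)$ for a multivalued monotone operator $T:X\to X^*$. Then $P(A)$ is contained in an $F_\sigma$ set which belongs to $\tA$. This set belongs to $\CC_1^*$ and is $\Gamma$-null.
\end{theorem}
\begin{proof}
We have $B_n(T)\in\LL^n(X)$ by \cite{Za78}. Cover $A$ by countably many Lipschitz surfaces of codimension $n$. Their images are $F_\sigma$ sets, and they belong to $\tA$ by Theorem \ref{surf}(ii). The last assertion follows from the properties of $\tA$ recalled in Section 2.
\end{proof}

\section{A measure on the space of continuous functions}

Fix $0<\theta\le1/8$. On $\Sigma=\{-9,\dots,9\}$ consider the probabilities
$$p_0=1-\tfrac{13}{2}\theta,\qquad p_a=\theta\quad(1\le|a|\le3),\qquad p_a=\theta/24\quad(4\le|a|\le9).$$
Let $\nu$ be the corresponding product measure on the Cantor set $K=\Sigma^{\N}$. Let $\mathcal T$ be the set of non-empty finite words over $\Sigma$. We write $k|j=(k_1,\dots,k_j)$. For $\tau\in\mathcal T$, we denote by $|\tau|$ its length, by $[\tau]\subset K$ its cylinder, and by $\chi_\tau$ the indicator function of $[\tau]$.

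Put $\Xi=[0,1]^{\mathcal T}$ and $\Omega=\Xi\times K$. Let $\PP$ be the product of the Lebesgue measures on the factors of $\Xi$ and of $\nu$. Then $\Omega$ is compact and metrizable, and $\PP$ has full support. For $\xi\in\Xi$ define $h_\xi\in C(K)$ by
$$h_\xi(k)=\sum_{j=1}^\infty3^{-j}(k_j+\xi_{k|j}).$$
The mapping $\xi\mapsto h_\xi$ is continuous, and
\begin{equation}\label{osc}
|h_\xi(k)-h_\xi(l)|\le10\cdot3^{-j}\quad\text{if }k|j=l|j,\ j\ge0 .
\end{equation}

Singular measures on $\R$ which vanish on porous sets go back to J.~Tkadlec \cite{Tk}, and doubling measures carried by sets of small dimension to P.~Tukia \cite{Tu}. We need a version which tolerates the perturbations $\xi$.

\begin{lemma}\label{doub}
Let $\xi\in\Xi$.
\begin{enumerate}
\item For $\sigma\in\mathcal T$, the set $h_\xi([\sigma])$ is a compact interval of length at least $3^{-|\sigma|}$.
\item The sum $\lambda_\xi$ of all integer translates of the image measure $h_\xi(\nu)$ is doubling.
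\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_j=3^{-j}$. For $|\sigma|=j$, let $x_\sigma$ be the $j$-th partial sum of $h_\xi(k)$ for $k\in[\sigma]$.

(i) The convex hull $J_\sigma$ of $h_\xi([\sigma])$ contains $B(x_\sigma,4r_j)$, as we see by continuing $\sigma$ with the constant digit $9$ or $-9$. For consecutive digits $a,a'$ we have $|x_{\sigma a}-x_{\sigma a'}|\le2r_{j+1}$, so $J_{\sigma a}$ meets $J_{\sigma a'}$. Hence $J_\sigma=\bigcup_aJ_{\sigma a}$. By iteration, each point of $J_\sigma$ lies in $\bigcap_iJ_{k|i}=\{h_\xi(k)\}$ for some $k\in[\sigma]$.

(ii) Let $m_0$ be the counting measure on $\Z$, and let $m_j$ be the sum of all integer translates of $\sum_{|\sigma|=j}\nu([\sigma])\delta_{x_\sigma}$. We view the summands as particles. A particle of $m_j$ at $x'$ has one child in $m_{j+1}$ for each $a\in\Sigma$. This child carries the fraction $p_a$ of its mass and lies in $x'+r_{j+1}[a,a+1]$. We show by induction that, with $C=48/\theta$,
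\begin{equation}\label{harn}
m_j(B(x,5r_j))\le C\,m_j(B(x,r_j)),\qquad x\in\R .
\end{equation}
This is clear for $j=0$. Suppose that it holds for $j$, and put $M=m_{j+1}(B(x,r_{j+1}))$. For a particle of $m_j$ at $x'$ write $z=(x-x')/r_{j+1}$.

If $|z|\le9$, then the child with $a=\lfloor z\rfloor$ lies in $B(x,r_{j+1})$. So the particles with $|z|\le9$ have total mass at most $24M/\theta=CM/2$. If $|z|\le3$, then this child has $p_a\ge\theta$, and so $m_j(B(x,r_j))\le M/\theta$.

If $|z|>9$ and the child with digit $a$ lies in $B(x,5r_{j+1})$, then $|a|\ge4$ and $|z|\le15$; the latter means that $x'\in B(x,5r_j)$. Since $\sum_{|a|\ge4}p_a=\theta/2$, such children have total mass at most
$$(\theta/2)\,m_j(B(x,5r_j))\le(\theta/2)\,CM/\theta=CM/2.$$
Adding the two contributions, we get \eqref{harn} for $j+1$.

By \eqref{harn}, $m_j(B(x\pm r_j,r_j))\le Cm_j(B(x,r_j))$. Iterating, we find $C'$, independent of $j$ and $x$, such that $m_j(B(x,41r_j))\le C'm_j(B(x,r_j))$. Since $|h_\xi(k)-x_{k|j}|\le5r_j$, it follows that $\lambda_\xi(B(x,36r_j))\le C'\lambda_\xi(B(x,6r_j))$. Given $0<r\le1$, use this with $6r_j\le r<18r_j$.
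\end{proof}

For $\omega=(\xi,k)\in\Omega$ put
$$w(\omega)=h_\xi(k),\qquad\Psi(\omega)=w(\omega)\one-h_\xi\in C(K),$$
and let $\mu_0$ be the image of $\PP$ under the continuous mapping $\Psi$. The function $\Psi(\omega)$ vanishes at $k$. Varying $\xi$ will give derivatives along the hyperplane of functions which vanish at $k$. The difficulty lies in the remaining direction $\one$. Disjointly supported perturbations play a role here similar to that in the treatment of $c_0$ in \cite{LP}.

\begin{proposition}\label{rad}
$\Dir(\mu_0)=C(K)$.
\end{proposition}
\begin{proof}
Let $f:C(K)\to Z$ be $1$-Lipschitz, where $Z$ is separable and has RNP.

\smallskip
{\it Step 1: derivatives along a hyperplane.} Put $Y_k=\{y\in C(K):y(k)=0\}$ and $e_{\tau,k}=\chi_\tau(k)\one-\chi_\tau$. The vectors $e_{\tau,k}$, $\tau\in\mathcal T$, span the dense subspace of locally constant functions in $Y_k$. Moreover,
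\begin{equation}\label{part}
\frac{\partial\Psi}{\partial\xi_\tau}=3^{-|\tau|}e_{\tau,k},\qquad
\frac{\partial w}{\partial\xi_\tau}=3^{-|\tau|}\chi_\tau(k).
\end{equation}
Apply the Rademacher theorem in finitely many variables $\xi_\tau$ at a time, and use the Fubini theorem. Since $f$ is Lipschitz, we find that for a.e.\ $\omega=(\xi,k)$ the formula $L_\omega e=f'(\Psi(\omega);e)$ defines a linear operator $L_\omega:Y_k\to Z$ of norm at most $1$. Denote the set of these $\omega$ by $\Omega_0$. This set and the functions defined below are Borel, since it suffices to work with rational combinations of the $e_{\tau,k}$.

For $\omega\in\Omega_0$, let $\beta_j(\omega)$ be the norm of the restriction of $L_\omega$ to the functions from $Y_k$ which vanish outside $[k|j]$. Then $\beta_j(\omega)$ decreases to $0$. Indeed, locally constant functions in $Y_k$ vanish near $k$. So otherwise we could choose disjointly supported $y_1,y_2,\dots$ in the unit ball of $Y_k$ with $\inf_i\|L_\omega y_i\|>0$. The series $\sum L_\omega y_i$ would be weakly unconditionally Cauchy and divergent. By the Bessaga--Pe\l czy\'nski theorem \cite{BP}, this is impossible in a space containing no copy of $c_0$.

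For $i\ge j$ we have $\|L_\omega(e_{k|i,k}-e_{k|j,k})\|\le\beta_j(\omega)$. So $z(\omega):=\lim_jL_\omega e_{k|j,k}$ exists, and $\|z(\omega)\|\le1$. Considering the cases $k\in[\tau]$ and $k\notin[\tau]$, we obtain
\begin{equation}\label{tail}
\|L_\omega e_{\tau,k}-\chi_\tau(k)z(\omega)\|\le\beta_j(\omega)\quad\text{whenever $\tau$ extends $k|j$.}
\end{equation}
Outside $\Omega_0$ put $z=0$ and $\beta_j=0$.

\smallskip
{\it Step 2: a blow-up.} We prove that, for a.e.\ $\omega=(\xi,k)$,
\begin{equation}\label{flat}
\lim_{j\to\infty}3^j\diam\{f(t\one-h_\xi)-tz(\omega):\ t\in h_\xi([k|j])\}=0 .
\end{equation}
Given $\omega$ and $j$, write $\sigma=k|j$ and define $\Theta_j^\omega:\Omega\to\Omega$ by $\Theta_j^\omega(\xi',k')=(\xi^*,\sigma k')$. Here $\xi^*_{\sigma\tau}=\xi'_\tau$ for $\tau\in\mathcal T$, and the other coordinates of $\xi^*$ are those of $\xi$. Let $\mathcal F_j$ be the $\sigma$-algebra which records $k|j$ and those $\xi_\tau$ for which $\tau$ is not a proper extension of $k|j$. These $\sigma$-algebras increase and generate the Borel sets. By independence, the conditional expectation of a bounded Borel function $u$ with respect to $\mathcal F_j$ is $\omega\mapsto\int u\circ\Theta_j^\omega\,d\PP$.

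Apply the martingale convergence theorem to the functions $\|z-c\|+\beta_i$, where $i\in\N$ and $c$ runs through a countable dense set $Z_0\subset Z$. Since $\beta_j$ decreases to $0$, we get for a.e.\ $\omega$
$$\delta_j:=\int\bigl(\|z(\Theta_j^\omega\omega')-z(\omega)\|+\beta_j(\Theta_j^\omega\omega')\bigr)\,d\PP(\omega')\longrightarrow0 .$$
For a.e.\ $\omega$ we also have $\Theta_j^\omega\omega'\in\Omega_0$ for all $j$ and a.e.\ $\omega'$. Fix $\omega$ with both properties, and define $G_j:\Omega\to Z$ by
$$G_j=3^j\bigl(f\circ\Psi-w\cdot z(\omega)\bigr)\circ\Theta_j^\omega .$$
In the above notation, $h_{\xi^*}=h_\xi$ outside $[\sigma]$, while $h_{\xi^*}(\sigma l)=x_\sigma+3^{-j}h_{\xi'}(l)$ with $x_\sigma$ independent of $\xi'$ and $l$. Therefore
\begin{equation}\label{equi}
\|G_j(\xi',k')-G_j(\xi'',k'')\|\le2|h_{\xi'}(k')-h_{\xi''}(k'')|+\|h_{\xi'}-h_{\xi''}\| .
\end{equation}
By \eqref{part} and \eqref{tail},
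\begin{equation}\label{small}
\int\Bigl\|\frac{\partial G_j}{\partial\xi'_\tau}\Bigr\|\,d\PP\le\delta_j,\qquad\tau\in\mathcal T.
\end{equation}

We claim that $\diam G_j(\Omega)\to0$. Suppose not. By \eqref{equi} and the Arzel\`a--Ascoli theorem, there are norm one functionals $z_j^*$ and numbers $c_j$ such that a subsequence of $z_j^*\circ G_j-c_j$ converges uniformly to a non-constant continuous function $G$. This function also satisfies \eqref{equi}.

By \eqref{small}, replacing the coordinate $\xi'_\tau$ by a fixed number from $[0,1]$ changes $G_j$ by at most $\delta_j$ in the norm of $L_1(\PP)$. As $\PP$ has full support, $G$ does not depend on any single coordinate $\xi'_\tau$. By continuity, it depends on $k'$ only. Now let $k',k''$ differ only at the $i$-th place, with $k''_i=k'_i+1$. Choose $\xi'$ with $\xi'_{k'|i}=1$ and all other coordinates zero. Then $h_{\xi'}(k')=h_{\xi'}(k'')$, and \eqref{equi} gives $G(k')=G(k'')$. Hence no change of finitely many digits affects $G$. By continuity $G$ is constant, a contradiction.

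So the claim holds. Taking $\xi'_\tau=\xi_{\sigma\tau}$ and letting $k'$ vary, we obtain \eqref{flat}.

\smallskip
{\it Step 3: the direction $\one$.} Fix $\xi$ such that \eqref{flat} holds for $\nu$-a.e.\ $k$. For $c\in Z_0$ put $u_c(t)=f(t\one-h_\xi)-tc$. For rational $\eta>0$ and $i\in\N$, let $E(c,\eta,i)$ be the set of all $t\in\R$ which lie, for every $j\ge i$, in a closed interval $J$ of length $3^{-j}$ with $\diam u_c(J)\le\eta3^{-j}$. By Lemma \ref{dens} and Lemma \ref{doub}(ii), for $\nu$-a.e.\ $k$ none of these countably many sets both contains $h_\xi(k)$ and is porous at $h_\xi(k)$. Fix such a $k$ for which \eqref{flat} holds, and put $\omega=(\xi,k)$ and $t=h_\xi(k)$.

Given $\eta$, choose $c\in Z_0$ with $\|c-z(\omega)\|<\eta/2$. By \eqref{flat} and Lemma \ref{doub}(i), $t\in E:=E(c,\eta,i)$ for some $i$. So $E$ is not porous at $t$. Let $3^{-j-1}<|s|\le3^{-j}$ with $j\ge i$, and let $I$ be the closed interval with endpoints $t$ and $t+s$. A closed interval of length $3^{-j}$ which meets $I$ contains an endpoint of $I$. Hence each point of $u_c(E\cap I)$ is within $3\eta|s|$ of $u_c(t)$ or of $u_c(t+s)$. Since $E$ is not porous at $t$, all points of $I$ are within $o(|s|)$ of $E\cap I$ as $s\to0$. So the connected set $u_c(I)$ is covered by two closed balls of radius $3\eta|s|+o(|s|)$ with centres $u_c(t)$ and $u_c(t+s)$. These balls must meet, and thus
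$$\|u_c(t+s)-u_c(t)\|\le6\eta|s|+o(|s|).$$
As $\eta$ was arbitrary, $f'(\Psi(\omega);\one)=z(\omega)$. By the Fubini theorem, $f'(y;\one)$ exists for $\mu_0$-a.e.\ $y$. Since $f$ was arbitrary, $\one\in\Dir(\mu_0)$.

\smallskip
{\it Step 4: all directions.} Fix $\tau\in\mathcal T$. Write $\mu_0=\mu'+\mu''$, where $\mu'$ and $\mu''$ are the images of the restrictions of $\PP$ to $\{k\notin[\tau]\}$ and $\{k\in[\tau]\}$. By Step 1, $\chi_\tau\in\Dir(\mu')$ and $\one-\chi_\tau\in\Dir(\mu'')$. By Step 3 and Lemma \ref{dir}, $\chi_\tau\in\Dir(\mu'')$. So $\chi_\tau\in\Dir(\mu_0)$. These functions span a dense subspace of $C(K)$, and Lemma \ref{dir} finishes the proof.
\end{proof}

\section{Projections of singular sets of convex functions}

We return to the mapping $P:X\to Y$, and suppose now that $1\le d<n$. Choose the parameter $\theta$ of Section 4 so small that
\begin{equation}\label{ent}
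-n\sum_{a\in\Sigma}p_a\log p_a<\log(3/2).
\end{equation}
We write the points of $K^n$ as $\bk=(k^1,\dots,k^n)$.

\begin{lemma}\label{param}
There are a compact set $D\subset K^n$ with $\nu^n(D)>0$ and a bounded function $s:D\to\R$ such that
$$|h_\xi(k^i)-h_\xi(l^i)|\le(s(\bk)-s(\bl))^2\qquad(\bk,\bl\in D,\ \xi\in\Xi,\ 1\le i\le n).$$
\end{lemma}
\begin{proof}
Identify $K^n$ with $(\Sigma^n)^{\N}$. By \eqref{ent} and the strong law of large numbers, the compact set
$$D=\{\bk:\ \nu^n([\bk|j])\ge M^{-1}(2/3)^j\ \text{ for all }j\}$$
has positive measure if $M$ is large. Its points have at most $M(3/2)^j$ different initial words of length $j$. Fix an order of $\Sigma^n$, list these words lexicographically, and let $R_j(\bk)$ be the position of $\bk|j$ in the list. Since $3/2<\sqrt3$, the function
$$s(\bk)=6\sum_{j=1}^\infty3^{-j/2}R_j(\bk)$$
is bounded on $D$. Suppose that $\bk$ precedes $\bl$ and that they first differ at the $j$-th place. Then $R_{j'}(\bk)\le R_{j'}(\bl)$ for all $j'$, with strict inequality for $j'=j$. So $(s(\bk)-s(\bl))^2\ge36\cdot3^{-j}$. By \eqref{osc}, $|h_\xi(k^i)-h_\xi(l^i)|\le30\cdot3^{-j}$.
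\end{proof}

\begin{lemma}\label{conv}
Let $A_{\bl,i}$ $(\bl\in D,\ 1\le i\le n)$ be affine functions on $Y$ which are uniformly bounded on the unit ball. Suppose that, for each $\bl$, their linear parts $A'_{\bl,1},\dots,A'_{\bl,n}$ are linearly independent. Then there is a Lipschitz convex function $\Phi$ on $X$ such that $P(B_n(\partial\Phi))$ contains every $y\in Y$ which satisfies, for some $\bk\in D$,
\begin{equation}\label{touch}
|A_{\bl,i}(y)|\le(s(\bk)-s(\bl))^2\qquad(\bl\in D,\ 1\le i\le n).
\end{equation}
\end{lemma}
\begin{proof}
Choose $x^*\in X^*$ which is not identically zero on $\ker P$. The function
$$\Phi(x)=\sup_{\bl,i}\bigl(|A_{\bl,i}(Px)|+2s(\bl)x^*(x)-s(\bl)^2\bigr)$$
is convex and Lipschitz. If \eqref{touch} holds, choose $x$ with $Px=y$ and $x^*(x)=s(\bk)$. Then each term in the supremum is at most $s(\bk)^2$. Equality holds for $\bl=\bk$ and every $i$, and $A_{\bk,i}(y)=0$. So $\partial\Phi(x)$ contains the functionals $2s(\bk)x^*\pm A'_{\bk,i}\circ P$, $1\le i\le n$. Their convex hull is $n$-dimensional.
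\end{proof}

The next theorem and Theorem \ref{mon} together answer all parts of the question in \cite[Remark 4.7(iv)]{Za08}. The construction of nested sets in the proof follows the method of J.~Foran \cite{Fo}.

\begin{theorem}\label{por}
There is a Lipschitz convex function $\Phi$ on $X$ such that $P(B_n(\partial\Phi))$ is not $\sigma$-porous. Consequently, there is a d.c.\ surface $S\subset X$ of codimension $n$ such that $P(S)$ is not $\sigma$-porous.
\end{theorem}
\begin{proof}
Porosity is preserved by isomorphisms, so we may write $Y=\R^n\times H$. Let $h_0$ and $\lambda_0$ correspond to $\xi=0$. Apply Lemma \ref{conv} to $A_{\bl,i}(t,x)=t_i-h_0(l^i)$, where $t\in\R^n$ and $x\in H$. By Lemma \ref{param}, $P(B_n(\partial\Phi))$ contains $E\times H$, where
$$E=\{(h_0(k^1),\dots,h_0(k^n)):\ \bk\in D\}.$$
The set $E$ is compact. The product measure $\lambda=\lambda_0^n$ is doubling by Lemma \ref{doub}(ii), and $\lambda(E)\ge\nu^n(D)>0$.

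Let $M_1,M_2,\dots$ be porous subsets of $Y$. Put $E_0=E$, and let $V_0$ be a closed ball in $H$. We construct compact sets $E_j\subset E_{j-1}$ with $\lambda(E_j)>0$ and closed balls $V_j\subset V_{j-1}$ with radii in $(0,1/j)$ such that $E_j\times V_j$ is disjoint from $M_j$.

Let $E'$ be the support of the restriction of $\lambda$ to $E_{j-1}$. If some point of $E'\times V_{j-1}$ lies outside $\overline{M_j}$, choose $E_j\times V_j$ in a small neighbourhood of this point. Otherwise $E'\times V_{j-1}\subset\overline{M_j}$. By Lemma \ref{dens} there is a compact set $E_j\subset E'$ of positive measure such that $E'$ is porous at no point of $E_j$. Choose $V_j$ in the interior of $V_{j-1}$. Then $M_j$ is porous at no point of $E_j\times V_j$, and so it is disjoint from this set.

By compactness and completeness, $\bigcap_j(E_j\times V_j)\ne\emptyset$. Thus the sets $M_j$ do not cover $E\times H$. The last assertion follows because $B_n(\partial\Phi)\in\DC^n(X)$ by \cite{Za79}.
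\end{proof}

Finally, we show that $\tA$ cannot be replaced by $\NN(Y)$ in Theorem \ref{mon}.

\begin{theorem}\label{dif}
Suppose that $Y$ contains an isomorphic copy of $C[0,1]$. Then there are a Lipschitz convex function $\Phi$ on $X$, a compact set $Q\subset P(B_n(\partial\Phi))$ and a Borel probability measure $\mu$ on $Q$ such that every Lipschitz mapping from $Y$ to a space with RNP is G\^ateaux differentiable $\mu$-almost everywhere. In particular, $Q\in\tA$ and $Q\notin\NN(Y)$.
\end{theorem}
\begin{proof}
By a theorem of A.~Pe\l czy\'nski \cite{Pe}, a separable Banach space which contains a copy of $C(\Delta)$, where $\Delta$ is a compact metric space, contains a complemented copy of $C(\Delta)$. Take $\Delta=K\times\{1,\dots,n\}$. Since $C(\Delta)=C(K)^n$ embeds into $C[0,1]$, we may write $Y=C(K)^n\times H$.

Apply Lemma \ref{conv} to $A_{\bl,i}(y_1,\dots,y_n,x)=y_i(l^i)$. If $\bk\in D$ and $y_i=\Psi(\xi^i,k^i)$, then $y_i(l^i)=h_{\xi^i}(k^i)-h_{\xi^i}(l^i)$, so \eqref{touch} holds by Lemma \ref{param}. Hence $P(B_n(\partial\Phi))$ contains $E\times H$, where
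$$E=\{(\Psi(\xi^1,k^1),\dots,\Psi(\xi^n,k^n)):\ \xi^1,\dots,\xi^n\in\Xi,\ \bk\in D\}$$
is compact. The measure $\tilde\mu=\mu_0^n\otimes\mu_H$ satisfies $\tilde\mu(E\times H)\ge\nu^n(D)>0$.

By Proposition \ref{rad} and the Fubini theorem, $\Dir(\tilde\mu)$ contains each of the $n+1$ factors of $Y$. So, by Lemma \ref{dir}, all sets from $\NN(Y)$ are $\tilde\mu$-null. Choose a compact set $Q\subset E\times H$ with $\tilde\mu(Q)>0$, and let $\mu$ be the normalized restriction of $\tilde\mu$ to $Q$. Then $\mu$ has the stated property and $Q\notin\NN(Y)$. By Theorem \ref{mon}, $Q\in\tA$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Take $X=Y\times\R$ and $n=2$. Theorem \ref{dif} shows that the Rademacher theorem of \cite{PZ} has no converse in any separable space $Y$ containing $C[0,1]$: a compact set from $\tA$ can contain a common point of G\^ateaux differentiability of every countable family of Lipschitz functions.
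\item The proof of Proposition \ref{rad} depends on the supremum norm. We do not know whether $P(A)\in\NN(Y)$ for all $A\in\LL^n(X)$ when $X$ is a Hilbert space.
\end{enumerate}
\end{remark}

\end{document}
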